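# Integrable quad-equations and discrete Lagrangian 2-forms: classification without an ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every analytic 3D-consistent system of scalar quad-equations with the tetrahedron property is multi-affine in suitable coordinates, apart from one elementary family. Thus the basic hypothesis of the Adler–Bobenko–Suris classification can be dropped. We determine all nondegenerate scalar solutions of the classical star–triangle relation. We show that every consistent nondegenerate three-point Lagrangian comes, on each cube, from a 3D-consistent system. Finally, we classify discrete pluriharmonic systems with nonzero diagonal couplings, a problem posed by Bobenko and Suris: they all come from the classical star–triangle map on the halved lattice.

## 1. Introduction

### What was known

Adler, Bobenko and Suris [1] classified 3D-consistent quad-equations assuming multi-affinity, square symmetry and the tetrahedron property. The symmetry assumption was removed in [2] and by Boll [9]. These works together list the multi-affine systems with the tetrahedron property. They all rest on the multi-affine ansatz, although consistent equations of higher degree exist [3].

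The listed equations give solutions of the classical star–triangle relation and consistent three-point Lagrangian 2-forms [12, 6, 10, 15]. Known scalar solutions of the quantum star–triangle relation lead back to the list in the quasi-classical limit [4, 11]. These are constructions and examples. Lobb and Nijhoff [13] raised the converse problem of determining the Lagrangians from the variational principle, and treated quadratic three-point Lagrangians.

Among quadratic four-point 2-forms, Bobenko and Suris classified those depending only on the differences along the two diagonals [7], and two subclasses depending only on black vertices [8]. They left the general classification as "an important open problem" [8].

### Results

In Theorems A–C, all objects are holomorphic germs at the origin, and "nonzero" means nonzero at the origin. A *point transformation* is an invertible change $x_v\mapsto X_v(x_v)$ of each variable separately.

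A *quad-equation* is a smooth hypersurface $\Sigma\subset\mathbb C^4$ on which any three of $x_0,\dots,x_3$ are coordinates. We distinguish three types, up to point transformations and renumbering.

- *Multi-affine type*: $\Sigma=\{Q=0\}$, where $Q$ has degree one in each variable and $dQ\ne0$.
- *Legendre type*: $x_2+x_3=f(x_0+x_1)$. The pairs $01$ and $23$ are called *special*.
- *Linear*: $x_0+x_1+x_2+x_3=0$.

A *three-leg form* at $x_v$ is a defining equation $\sum_{w\ne v}\psi_w(x_v,x_w)=0$ of $\Sigma$ with nonzero differential.

A *star–triangle action* is a function $S=\sum_{v<w}L_{vw}(x_v,x_w)$ of four variables, with all six mixed derivatives nonzero, such that $dS$ vanishes at every point of a smooth hypersurface through the origin. This is the classical star–triangle relation
$$\operatorname{crit}_{x_0}(L_{01}+L_{02}+L_{03})=\text{const}-(L_{12}+L_{23}+L_{13}).$$
It is also the consistency condition for nonlinear 2-forms depending on black vertices only.

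**Theorem A.** *For a quad-equation $\Sigma$ the following are equivalent:*

*(a) $\Sigma$ has three-leg forms at three of its vertices;*

*(b) $\Sigma$ is the critical locus of a star–triangle action;*

*(c) $\Sigma$ is of multi-affine or Legendre type.*

*The critical locus of every star–triangle action $S$ is a quad-equation, and it determines $S$ up to $S\mapsto\alpha S+\beta$. In the multi-affine case one can take*
$$\partial_0\partial_1S=1/h_{01},\qquad h_{01}=\partial_2Q\,\partial_3Q-Q\,\partial_2\partial_3Q,$$
*and likewise for the other pairs; each $h_{vw}$ is a biquadratic polynomial in $x_v,x_w$. In the Legendre case one can take*
$$S=A(x_0+x_1)+B(x_2+x_3)+(x_0+x_1)(x_2+x_3),\qquad A'=-f,\quad B'=-f^{-1}.$$

In the language of web geometry [5], this classifies hexagonal 4-webs of surfaces in 3-space.

A *consistent cube* consists of six quad-equations on the faces of a cube, such that the three values of $x_{123}$ computed from $x,x_1,x_2,x_3$ agree. It has the *tetrahedron property* if $x_{123}$ does not depend on $x$. No symmetry or algebraicity is assumed.

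**Theorem B.** *Every consistent cube with the tetrahedron property can be brought by a point transformation to one of two forms. Either all six equations are multi-affine, or, up to a symmetry of the cube, the system is equivalent to*
$$x_{12}-x=x_{123}-x_3=f(x_1-x_2),\qquad x_{13}-x_1=x_{23}-x_2=g(x_3-x),\tag{E}$$
*where $f$ and $g$ are arbitrary invertible germs.*

So (E) is the only addition to the multi-affine classification in the whole analytic category.

For a three-point 2-form $A_i(x,x_i)-A_j(x,x_j)+C_{ij}(x_i,x_j)$, the action of a cube has the form $S=\sum L_{vw}(x_v,x_w)$. The sum runs over the twelve edges of the octahedron with opposite vertices $(x_1,x_{23})$, $(x_2,x_{13})$, $(x_3,x_{12})$. Call any such sum an *octahedral action* if its twelve mixed derivatives are nonzero and $dS$ vanishes at every point of a smooth four-dimensional germ $M$. The second condition is consistency of the corner equations in the sense of [10].

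**Theorem C.** *For every octahedral action there are functions $z,z'$ on $M$ which, put in the places of $x$ and $x_{123}$, make $M$ the solution manifold of a consistent cube with the tetrahedron property. The action is a sum of four star–triangle actions in which $z$ cancels. Every consistent cube with the tetrahedron property arises in this way.*

*In particular, unless this cube is (E), there are coordinates in which all twelve functions $1/\partial_v\partial_wL_{vw}$ are biquadratic polynomials.*

The variables $z,z'$ are auxiliary and need not be the lattice fields $x,x_{123}$. There is therefore no conflict with the example in [10] of a 2-form that does not come from quad-equations for the lattice fields.

Now let $\mathcal L$ be a quadratic 2-form on $\mathbb Z^m$, $m\ge3$. It assigns to each oriented square $\sigma$ a complex quadratic form in its four vertex variables, with $\mathcal L(-\sigma)=-\mathcal L(\sigma)$. All ten coefficients may vary from square to square.

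- $\mathcal L$ is *nondegenerate* if the coefficients of $xx_{ij}$ and $x_ix_j$ are nonzero on every square.
- $\mathcal L$ is *consistent* if $d\mathcal L$ has rank 2 on every cube [7, 8]. Its *solutions* are the fields that satisfy the corner equations $\partial(d\mathcal L)/\partial x_v=0$ on all cubes.
- Two forms are *equivalent* if they differ by a rescaling $x_v\mapsto\rho_vx_v$ and by $d\eta$, where $\eta$ is a quadratic 1-form on edges.

Take nonzero weights $w_{v\sigma}=-w_{v,-\sigma}$, for $v\in\sigma$, with $\sum_vw_{v\sigma}\neq0$. Define
$$\mathcal L_w(\sigma)=\operatorname{crit}_y\sum_{v\in\sigma}w_{v\sigma}(x_v-y)^2=\frac{\sum_{\{u,v\}}w_{u\sigma}w_{v\sigma}(x_u-x_v)^2}{\sum_vw_{v\sigma}} .$$
Give the faces of a cube their boundary orientation, and let $N_v$ be the sum of the three weights at its corner $v$. We say that $w$ *solves the star–triangle equation* if, in every cube, all $N_v\neq0$ and
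$$\frac{w_{u\sigma}w_{u\sigma'}}{N_u}+\frac{w_{v\sigma}w_{v\sigma'}}{N_v}=0\quad\text{for each edge } uv=\sigma\cap\sigma'.\tag{ST}$$

This is the classical star–triangle equation on the halved lattice, in each coordinate 3-space. Indeed, cut the cube into eight small cubes. The one at $v$ contains the star joining $v$ to three face centres, and the star–triangle map turns it into a triangle with weights $w_{v\sigma}w_{v\sigma'}/N_v$. Equation (ST) says that adjacent small cubes give their common oriented face the same weight.

**Theorem D.** *A nondegenerate quadratic 2-form on $\mathbb Z^m$ is consistent if and only if it is equivalent to $\mathcal L_w$ for a solution $w$ of the star–triangle equation.*

Corollary 5 treats the general quadratic form on black diagonals. It shows that the two-field star–triangle map of [8] reduces to the classical one by a rescaling.

*Scope.* Theorems A–C are local. We do not classify cubes without the tetrahedron property, general nonlinear four-point 2-forms, or quadratic forms with other patterns of vanishing diagonal coefficients.

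*Sources of ideas.* The biquadratics $h_{vw}$ and the use of identity (6) come from [1]. The three-leg property of multi-affine equations, which is the easy direction of Theorem A, goes back to the same authors. The coframe in §2.2 is the standard one for 4-webs [5]. The form $\mathcal L_w$ imitates the star weights of statistical mechanics.

## 2. Proof of Theorem A

### 2.1 Normal coframes

A *normal coframe* on $\Sigma$ consists of four forms $\theta_v=\nu_v\,dx_v$, with $\nu_v\neq0$, such that $\sum_v\theta_v=0$ and all $\theta_v\wedge\theta_w$ are closed. Closedness means that $\varphi_{vw}=\nu_v\nu_w$ depends only on $x_v,x_w$. Since the forms sum to zero, it suffices to check this for the three pairs in one triple.

**Lemma 1.** *Each of (a) and (b) is equivalent to the existence of a normal coframe. The coframe is unique up to a constant factor. It corresponds to an action with $\partial_v\partial_wS=\varphi_{vw}$, unique up to an additive constant.*

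*Proof.* Write $\Sigma$ as $x_0=F(x_1,x_2,x_3)$, and put $F_i=\partial_iF$. For $\{i,j,k\}=\{1,2,3\}$, a three-leg form at $x_k$ exists if and only if
$$\partial_i\partial_j\log(F_i/F_j)=0.\tag{1}$$
Indeed, (1) says that $F_i/F_j=\partial_i\psi_i/\partial_j\psi_j$ for some $\psi_i(x_k,x_i)$ and $\psi_j(x_k,x_j)$. This means that $\psi_i+\psi_j$ is a function of $x_k$ and $F$.

The condition $\sum\theta_v=0$ gives $\nu_0=-\lambda$ and $\nu_i=\lambda F_i$. Normality then reads
$$\partial_k\log(\lambda^2F_1F_2F_3)=\partial_k\log F_k,\qquad k=1,2,3.$$
The compatibility conditions of this system are the three equations (1), and $\lambda$ is unique up to a constant factor.

Given a normal coframe, choose $L_{vw}$ with mixed derivative $\varphi_{vw}$, and put $S=\sum L_{vw}$. On $\Sigma$ we have $d(\partial_vS)=(\partial_v^2S-\nu_v^2)\,dx_v$. So $\partial_vS|_\Sigma$ depends only on $x_v$. Subtracting functions of one variable, unique up to constants, makes $dS$ vanish on $\Sigma$.

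Conversely, the Hessian of a star–triangle action annihilates the tangent spaces of its critical hypersurface. There it equals $(\nu_v\nu_w)$, with all $\nu_v\neq0$ and $\sum\nu_vdx_v=0$. So the hypersurface is a quad-equation with a normal coframe. ∎

For multi-affine $Q$, take $\nu_v=\partial_vQ\,(\prod_w\partial_wQ)^{-1/2}$. Then $\varphi_{vw}=1/h_{vw}$ on $\Sigma$. The Legendre action is checked directly. It remains to show that a normal coframe implies (c).

### 2.2 Structure equations

Below, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Put $\tau_i=\frac12(\theta_0+\theta_i)$. Then $\theta_v=\sum_i\chi_i(v)\tau_i$, where $\chi_i(v)=1$ for $v\in\{0,i\}$ and $\chi_i(v)=-1$ otherwise.

Consider the $3\times3$ matrix expressing $d\tau_1,d\tau_2,d\tau_3$ in the basis $\tau_2\wedge\tau_3,\ \tau_3\wedge\tau_1,\ \tau_1\wedge\tau_2$. Normality says that this matrix is symmetric. The four conditions $\theta_v\wedge d\theta_v=0$ then say that it is diagonal and traceless. So, with $e_i$ the frame dual to $\tau_i$,
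$$d\tau_i=-a_i\,\tau_j\wedge\tau_k,\qquad [e_i,e_j]=a_ke_k,\qquad a_1+a_2+a_3=0.\tag{2}$$

**Case 1: some $a_i$ vanishes identically**, say $a_1$. Then $\theta_0+\theta_1=dG=-(\theta_2+\theta_3)$. So $G$ is a function of $(x_0,x_1)$ and also of $(x_2,x_3)$, and each $\nu_v$ is a function of $(x_v,G)$.

For $v\in\{0,1\}$ and $w\in\{2,3\}$, the functions $x_v,x_w,G$ are coordinates, and $\nu_v\nu_w$ does not depend on $G$. Hence $\theta_v=m(G)\,dX_v$ and $\theta_w=m(G)^{-1}dX_w$, with a single function $m$ and new coordinates $X_0,\dots,X_3$. Thus $X_0+X_1$ and $X_2+X_3$ are both functions of $G$. So $\Sigma$ is of Legendre type, with special pairs $01$ and $23$.

**Case 2: no $a_i$ vanishes identically.** The Jacobi identity gives $e_ia_i=0$. Put
$$b_i=e_ia_j=-e_ia_k,\qquad c_i=e_ib_i.$$
Applying $[e_i,e_j]=a_ke_k$ to $a_i$ and $a_j$ gives
$$e_ib_j=-a_kb_k,\qquad e_jb_i=a_kb_k.$$
Applying it to $b_j$, $b_i$ and $b_k$ gives
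$$e_ic_j=2a_ia_kb_i-b_jb_k,\qquad e_jc_i=2a_ja_kb_j-b_ib_k,\qquad a_1c_1+a_2c_2+a_3c_3=0.$$
These identities hold for every normal coframe.

By the last one, the meromorphic function $\mu=(c_j-c_k)/a_i$ does not depend on $i$. Write $|a|^2=a_1^2+a_2^2+a_3^2$. Then $e_i\mu=2(a_k-a_j)b_i=-e_i|a|^2$. So $\mu$ is holomorphic, and
$$c_j-c_k=a_i\mu,\qquad \mu+|a|^2=\text{const}.\tag{3}$$

Whenever (3) holds, all derivatives of $I=(a,b,c,\mu)$ along the frame are universal polynomials in $I$. The only one not yet listed is $e_ic_i=e_i(c_j+a_k\mu)$.

We now use Cartan's uniqueness theorem (cf. [14]). Suppose that two coframed germs satisfy the same equations $d\tau=C(I)\,\tau\wedge\tau$ and $dI=P(I)\,\tau$, and have the same value $I(0)$. Then they are isomorphic. Indeed, in exponential coordinates, $I$ and the coefficients of $\tau$ solve the same initial value problem along each ray.

Such an isomorphism preserves the foliations $\theta_v=0$, so it is induced by a point transformation. The following lemma therefore completes the proof of Theorem A.

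**Lemma 2.** *Let $(a,b,c,\mu)\in\mathbb C^{10}$ satisfy $\sum a_i=0$ and $c_j-c_k=a_i\mu$. Then some multi-affine equation has a normal coframe satisfying (3), with these values at the origin.*

*Proof.* Regard $Q$ as a quadrilinear form on $(\mathbb C^2)^4$. At a point of $\Sigma$, choose unimodular bases $(E_v,E'_v)$ of the four copies of $\mathbb C^2$, with $E_v$ representing $x_v\in\mathbb P^1$. For $J\subset\{0,1,2,3\}$, let $q_J$ be the value of $Q$ on $E'_v$ for $v\in J$ and on $E_v$ for $v\notin J$. Then $q_\emptyset=0$.

Rescaling the bases gives $q_v=1$. The shifts $E'_v\mapsto E'_v+s_vE_v$ add $s_v+s_w$ to $q_{vw}$. There is a unique choice of them for which
$$q_{0i}=q_{jk}=p_i,\qquad p_1+p_2+p_3=0.$$
Write $r_v$ for $q_J$ with $J$ the complement of $v$, and put
$$q=q_{0123},\qquad R=\sum_v r_v,\qquad \rho_i=\sum_v\chi_i(v)r_v.$$
At the origin these are coefficients of $Q$, so $p,\rho,R,q$ can be prescribed freely there, subject to $\sum p_i=0$. Extend the normalized bases holomorphically along $\Sigma$, and write
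$$dE_v=\alpha_vE_v+\theta_vE_v',\qquad dE'_v=\beta_vE_v-\alpha_vE'_v.$$
Then $\theta_v$ is a nonzero multiple of $dx_v$, we have $d\theta_v=2\alpha_v\wedge\theta_v$, and
$$dq_J=\sum_{v\notin J}(\alpha_vq_J+\theta_vq_{J\cup v})+\sum_{v\in J}(\beta_vq_{J\setminus v}-\alpha_vq_J).\tag{4}$$

For $|J|\le1$, equation (4) gives $\sum\theta_v=0$, $\sum\alpha_v=0$ and $\alpha_v=\sum_i\chi_i(v)p_i\tau_i$. Hence (2) holds with $a_i=2(p_k-p_j)$, and the coframe is normal.

The sum and difference of (4) for $J=\{0,i\}$ and $J=\{j,k\}$ give
$$2\,dp_i=\sum_v\beta_v+\rho_i\tau_i-\rho_j\tau_j-\rho_k\tau_k,\qquad \sum_v\chi_i(v)\beta_v(e_i)=8p_i^2+R.$$
For $|J|=3$, equation (4) reads $dr_v=2r_v\alpha_v+q\theta_v+\sum_{w\ne v}q_{vw}\beta_w$. So
$$e_i\rho_i=2p_iR+4q+2p_i(8p_i^2+R).$$
Altogether,
$$a_i=2(p_k-p_j),\qquad b_i=2\rho_i,\qquad c_i=8(q+p_iR+4p_i^3).\tag{5}$$

It follows that $c_j-c_k=a_i\mu$ with $\mu=-4R-8|p|^2$. Moreover,
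$$\mu+|a|^2=4(|p|^2-R)=2\sum_J(-1)^{|J|}q_Jq_{J^c}.$$
This is an $SL_2^4$-invariant of $Q$, so it is constant. Thus (3) holds. Finally, the prescribed $a,b,\mu,c_1$ successively determine $p,\rho,R,q$. ∎

## 3. Proof of Theorem B

### 3.1 Vector fields attached to an equation

For a local coordinate $y$ on a line, call $\mathfrak s(y)=\langle\partial_y,y\partial_y,y^2\partial_y\rangle$ a *projective algebra*. In another coordinate $x$, it consists of the fields $p\,\partial_x$ with $p'''+2\mathcal Sp'+\mathcal S'p=0$, where $\mathcal S=\{y,x\}$ is the Schwarzian derivative. We use two facts.

- **(P1)** The algebra $\mathfrak s(y)$ determines $y$ up to a Möbius map. Distinct projective algebras intersect in dimension at most one, since the difference of their equations has first order.
- **(P2)** A finite-dimensional Lie algebra of germs of vector fields on a line, containing a field that is nonzero at the origin, lies in a projective algebra. This is Lie's theorem; see [14].

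For a quad-equation with a normal coframe, put $h_{vw}=1/\varphi_{vw}$. The bivector $h_{vw}\,\partial_v\wedge\partial_w$ is independent of coordinates. So is the space $W_{vw}$ of vector fields on the $x_v$-line spanned by $h_{vw}(x_v,c)\,\partial_v$ for small constants $c$.

In multi-affine coordinates, $W_{vw}\subset\mathfrak s(x_v)$. In Legendre coordinates, $W_{vw}=\langle\partial_v\rangle$ for every nonspecial pair.

**Lemma 3.**

1. *If $W_{02}=W_{03}$ is a line, then $\Sigma$ is of Legendre type with special pairs $01$, $23$. If $W_{01}$ is the same line, then $\Sigma$ is linear.*
2. *If $W_{01}$ and $W_{02}$ are lines, then their sum is a Lie algebra.*
3. *Let $\Sigma$ be in Legendre form, so that $h_{01}=H(x_0+x_1)$. Suppose that $W_{01}$ lies in a projective algebra, or that $H\,\partial_0\wedge\partial_1$ is invariant under a field $u(x_0)\partial_0-v(x_1)\partial_1$ with $u$ nonconstant. Then $\Sigma$ is of multi-affine type.*

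*Proof.* 1. The ratio $\nu_2/\nu_3=h_{03}/h_{02}$ does not depend on $x_0$. So $\theta_2+\theta_3=-2\tau_1$ is integrable, and $a_1\equiv0$. Case 1 of §2.2 applies. If all $a_i\equiv0$, then all $\theta_v$ are closed, and $\Sigma$ is linear.

2. Choose $x_1,x_2$ so that $h_{0i}=p_i(x_0)$ for $i=1,2$. The form $h_{12}dx_0+p_2dx_1+p_1dx_2$ is proportional to $\theta_3$, so it is integrable. The Frobenius condition reads
$$p_1p_2'-p_2p_1'=p_1\,\partial_1h_{12}-p_2\,\partial_2h_{12}.$$
Now fix $x_1$ and $x_2$.

3. We first show that $H'''=\lambda^2H'$ for some constant $\lambda$.

Under the first hypothesis, $H'''(s)+2\mathcal S(x_0)H'(s)+\mathcal S'(x_0)H(s)=0$ for independent $s$ and $x_0$. So either $H'$ is a constant multiple of $H$, or $\mathcal S$ is constant. Both give the claim.

Under the second hypothesis, $(u-v)H'=(u'-v')H$. Hence $u-v=K(x_0+x_1)\,G(x_0-x_1)$, with $K=\sqrt H$ and $G\not\equiv0$. Applying $\partial_0\partial_1$ gives $K''G=KG''$. So $K''/K$ is constant, and the claim follows.

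On $\Sigma$, the variables $s=x_0+x_1$ and $t=x_2+x_3$ satisfy $dt=\text{const}\cdot ds/H(s)$. Put $\zeta=e^{\lambda s}$, or $\zeta=s$ if $\lambda=0$. Then $dt=d\zeta/P(\zeta)$, where $P$ is a polynomial of degree at most two. So either $t$ or some $e^{\kappa t}$, $\kappa\ne0$, is a Möbius function of $\zeta$. This relation is multi-affine in the variables or their exponentials. ∎

### 3.2 Eight equations with normal coframes

Let $M$ be the four-dimensional solution manifold of the cube. The variables at any vertex and its three neighbours are coordinates on $M$. This holds at $x$, and the face equations carry it from each vertex to its neighbours.

Write
$$dx_{ij}=A_{ij}\,dx+B_{ij}\,dx_i+B_{ji}\,dx_j,\qquad dx_{123}=\sum_i C_i\,dx_i .$$
The face through $x_i$ and $x_{123}$ gives $dx_{123}=\alpha\,dx_i+\beta\,dx_{ij}+\gamma\,dx_{ik}$, with $\beta\gamma\ne0$. Comparing coefficients, we find that all $C_j\neq0$ and that $C_jA_{ij}/B_{ji}=-C_kA_{ik}/B_{ki}$. Multiplying the three cyclic versions gives
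$$\frac{B_{12}}{B_{21}}\cdot\frac{B_{23}}{B_{32}}\cdot\frac{B_{31}}{B_{13}}=-1.\tag{6}$$

This says that $\partial(x_{12},x_{23},x_{13})/\partial(x_1,x_2,x_3)=0$. So $x_{23}$ is a function of $x,x_{12},x_{13}$, which is the tetrahedron property based at $x_1$. It therefore holds at every vertex, and both tetrahedra carry quad-equations.

Label the vertices by $(n_1,n_2,n_3)\in\{0,1\}^3$, and put $n_4=n_1+n_2+n_3 \bmod 2$. The six faces and two tetrahedra are the eight *blocks* $\{n_l=\text{const}\}$. The differentials at a block and at any one further vertex span $T^*M$. Hence any pair of opposite blocks can serve as the tetrahedra. Our situation is thus symmetric under changes of origin and under all permutations of $n_1,\dots,n_4$.

Applying $\partial_1\partial_2\log$ to (6) gives $\partial_1\partial_2\log(B_{12}/B_{21})=0$. By (1), the face $\{x,x_1,x_2,x_{12}\}$ has a three-leg form at $x$. By symmetry, every block has three-leg forms at all its vertices. So Theorem A applies to all eight blocks. It remains to choose the coordinates simultaneously.

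A *link of type $ij$* is a pair of vertices differing exactly in $n_i$ and $n_j$. It lies in two blocks. We claim that their two functions $\varphi$ on this link agree up to a constant factor.

On the face $\{x,x_i,x_j,x_{ij}\}$ we have $B_{ij}/B_{ji}=\varphi(x,x_i)/\varphi(x,x_j)$. So (6) reads
$$\kappa_1(x,x_1)\,\kappa_2(x,x_2)\,\kappa_3(x,x_3)=-1,\tag{7}$$
where $\kappa_i$ is the ratio of the two functions on the link $(x,x_i)$, taken in cyclic order. Hence $\kappa_i$ does not depend on $x_i$. By symmetry it does not depend on $x$ either, which proves the claim.

Each vertex therefore carries six well-defined spaces $W^{ij}$, one for each link type. The block $T_l=\{n_l=\text{const}\}$ through the vertex contains the three links whose type omits $l$. Call the vertex *exceptional* if
$$W^{ik}=W^{il}=W^{jk}=W^{jl}\ \text{ is a line}$$
for some splitting $\{1,2,3,4\}=\{i,j\}\cup\{k,l\}$.

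### 3.3 No vertex is exceptional

**Step 1: every block is of multi-affine type.** Suppose that $T_4$ is not, and fix a vertex in it. Then $T_4$ is of Legendre type, say with special links of type $12$. By Lemma 3(3), $W^{12}$ lies in no projective algebra. So $T_3$ is not of multi-affine type either. It is of Legendre type with the same link special, since $W^{12}$ is not a line.

Let $X,Y$ and $X',Y'$ be the Legendre coordinates of these two blocks at the ends of the link. Its bivector is invariant under both $\partial_X-\partial_Y$ and $\partial_{X'}-\partial_{Y'}$. By Lemma 3(3), $\partial_{X'}$ is a constant multiple of $\partial_X$. Then $W^{13}=W^{23}=W^{14}=W^{24}=\langle\partial_X\rangle$, so the vertex is exceptional. This is a contradiction.

**Step 2: the nonlinear blocks have common coordinates.** Fix a vertex. At most one block through it is linear, since otherwise the vertex is exceptional.

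Each nonlinear block $T$ has a projective algebra $\mathfrak s_T$ at this vertex containing its three spaces $W$. It is unique, by Lemma 3(1) and (P1). If there is a linear block, assign to it the algebra of one of the other three blocks. This algebra contains its line $W$, because the two blocks share a link.

If $\mathfrak s_T\ne\mathfrak s_{T'}$, then the space of the common link is the line $\mathfrak s_T\cap\mathfrak s_{T'}$. Suppose that $\mathfrak s_T$ differs from both $\mathfrak s_{T'}$ and $\mathfrak s_{T''}$. We claim that the two resulting lines coincide.

If they did not, the three algebras would be distinct, and their pairwise intersections would be three distinct lines. By Lemma 3(2), these lines span a Lie algebra. By (P2), it lies in a projective algebra. That algebra meets each of the three in dimension at least two, contradicting (P1).

Hence a block whose algebra differs from all three others has its three spaces $W$ equal to one line. It is then linear, which our assignment excludes. If the four algebras form two distinct equal pairs, the vertex is exceptional. So all four algebras coincide.

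Choose at each vertex a coordinate $y_v$ for this common algebra. By (P1), all nonlinear blocks are multi-affine in the coordinates $y_v$.

**Step 3: the linear blocks.** Suppose that the face $\{x,x_1,x_2,x_{12}\}$ is linear, with equation $X+X_1+X_2+X_{12}=0$. The other blocks meeting it are nonlinear.

Consider a curve in $M$ on which $x,x_{12},x_{13},x_{23}$ are constant. Along it, the two other faces through $x$ make $y_3$ a Möbius function of $y_1$, and $y_2$ a Möbius function of $y_3$. Also $X_1+X_2=c$ along it, where $c$ can be any small constant.

Hence the Schwarzians $\{y_1,X_1\}$ and $\{y_2,X_2\}$ equal the same constant. By symmetry, all four Schwarzians on this face equal that constant. So either all four $y_v$ are Möbius functions of $X_v$, or all are Möbius functions of $e^{\lambda X_v}$ with the same $\lambda$. In both cases the equation is multi-affine in the $y_v$. By symmetry, the same holds for any linear block.

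### 3.4 Some vertex is exceptional

Using a symmetry of the cube, assume that the links from $x$ to $x_1,x_2,x_{13},x_{23}$ all give the line $\langle\partial_X\rangle$ at $x$. By Lemma 3(1), the four blocks through $x$ are of Legendre type. These links determine the Legendre coordinates at their other ends up to scale. So, with all coordinates vanishing at the origin, we can write
$$X_{13}-X_1=G_1(X+Z_1),\qquad X_{23}-X_2=G_2(X+Z_2),$$
$$X_1-X_2=F_1(X+Y_1),\qquad X_{13}-\beta X_{23}=F_2(X+Y_2).$$
Here $Y_1,Y_2$ are coordinates on the $x_{12}$-line, and $Z_1,Z_2$ are coordinates on the $x_3$-line.

Since $x,x_2,x_3,x_{12}$ are independent, we get $\beta=1$ and $G_1-G_2=F_2-F_1=k(X)$, with $k(0)=0$. Differentiation gives
$$G_1'(X+Z_1)\,(1-dZ_1/dZ_2)=k'(X),\tag{8}$$
and analogous identities for $G_2,F_1,F_2$.

We also use that the cotangent spaces of the three faces through $x_{123}$ intersect in $\langle dx_{123}\rangle$. So a function expressible through the variables of each of these faces is a function of $x_{123}$.

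*Suppose $k\equiv0$.* Then $Z_1=Z_2=Z$, $Y_1=Y_2=Y$, $G_1=G_2$ and $F_1=F_2$. The function $X+Y+Z$ is expressible on each of the three faces, so it is a coordinate at $x_{123}$. Replacing $X$ by $-X$ gives (E).

*Suppose $k\not\equiv0$.* By (8), the functions $k',G_i',F_i'$ are exponentials with a common exponent $\lambda$. If $\lambda=0$, the four equations are linear in common coordinates. The line $\langle dx_{123}\rangle$ is then constant, and the whole system is linear.

If $\lambda\ne0$, put $\xi=e^{\lambda X}$. After translating the $X_v$, there are coordinates $\eta$ at $x_{12}$ and $\zeta$ at $x_3$, and a constant $c\ne0$, such that
$$X_1-X_2=\xi\eta,\qquad X_{23}-X_2=\xi\zeta,\qquad X_{13}-X_1=\xi(\zeta+c).$$
Then
$$cX_1-\eta(X_{13}-X_1)=cX_2-\eta(X_{23}-X_2)=(\zeta+c)X_{23}-\zeta X_{13}.$$
This common value is a coordinate at $x_{123}$, and all six equations are multi-affine. Theorem B is proved. ∎

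## 4. Proof of Theorem C

Let $\bar v$ denote the vertex of the octahedron opposite to $v$. The Hessian $H$ of $S$ has $H_{v\bar v}=0$, and $H_{vw}=\varphi_{vw}(x_v,x_w)\ne0$ on edges. On $M$ it has rank at most two.

For an edge $vw$, the minor with rows $\bar v,\bar w$ and columns $v,w$ is nonzero. Hence $TM=\ker H$, and the four variables outside any edge are coordinates on $M$.

Colour the triangular faces in checkerboard fashion, and fix one colour. For a face $F$ of that colour, choose functions $\nu_v^F$ of its three variables with $\nu^F_v\nu^F_w=\varphi_{vw}$ on its three edges. Put
$$\omega^F=\sum_{v\in F}\nu^F_v\,dx_v.$$

Each vertex $v$ lies in two faces of this colour, $F=\{v,a,b\}$ and $F'=\{v,\bar a,\bar b\}$. On $M$, the minor with rows $v,a,\bar b$ and columns $v,b,\bar a$ vanishes. This gives
$$H_{vv}=\frac{\varphi_{va}\varphi_{vb}}{\varphi_{ab}}+\frac{\varphi_{v\bar a}\varphi_{v\bar b}}{\varphi_{\bar a\bar b}}=(\nu^F_v)^2+(\nu^{F'}_v)^2 .$$
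So the relation $\sum_wH_{vw}dx_w=0$ on $M$ becomes
$$\nu_v^F\,\omega^F+\nu_v^{F'}\,\omega^{F'}=0.\tag{9}$$
Thus all four forms $\omega^F$ are proportional to one nonzero form $\omega$.

Since $\omega^F$ involves only the variables of $F$, the form $\omega\wedge d\omega$ is a multiple of $dx_v\wedge dx_a\wedge dx_b$. It is likewise a multiple of $dx_v\wedge dx_{\bar a}\wedge dx_{\bar b}$. These two 3-forms are independent, because $x_v,x_a,x_b,x_{\bar a}$ are coordinates on $M$. Hence $\omega\wedge d\omega=0$.

By Frobenius, $\omega^F=-\nu^F_z\,dz$ for a single function $z$ on $M$. For each $F$, it is a function of the three variables of $F$ with nonzero partial derivatives. This defines a quad-equation on $F\cup\{z\}$. The forms $\nu_v^Fdx_v$ and $\nu^F_zdz$ are a normal coframe on it, so Lemma 1 gives a star–triangle action $S_F$.

By (9), $\nu_z^F\nu_v^F+\nu_z^{F'}\nu_v^{F'}=0$. Hence all mixed derivatives of $\sum_FS_F-S$ vanish, and it is a sum of functions of one variable. Its gradient vanishes on the graph of $z$ over $M$, so it is constant.

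Take $z$ from the colour of $\{x_{12},x_{13},x_{23}\}$, and construct $z'$ from the other colour. We obtain quad-equations on the six faces of the cube with vertices $z,x_i,x_{ij},z'$. The functions $z,x_1,x_2,x_3$ are coordinates on $M$, and $z'$ depends only on $x_1,x_2,x_3$. This is a consistent cube with the tetrahedron property. The statement about biquadratics follows from Theorems A and B.

Conversely, start with such a cube, and take star–triangle actions for the four blocks through $x$. Scale three of them so that their mixed derivatives cancel those of the fourth on the shared links. By (7) and its symmetric versions, they also cancel on the other three links at $x$.

The sum then depends on $x$ only through a function of $x$ alone. That function is constant, because the gradient of the sum vanishes on $M$. So the sum is an octahedral action. ∎

## 5. Proof of Theorem D

For a square with consecutive vertices $a,b,d,c$, put
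$$J_a(b,c)=\partial\mathcal L(a,b,d,c)/\partial x_a.$$
The corner equation at $a$, in a cube with edges $ab,ac,af$, is
$$J_a(b,c)+J_a(c,f)+J_a(f,b)=0.$$
The edges, squares and cubes at $a$ form the vertices, edges and triangles of a simplicial complex $K_a$. The corner equations say that $J_a$ is a closed 1-cochain on $K_a$.

**Lemma 4.** *Let $\mathcal L$ be nondegenerate and consistent. Then any values on one square extend to a solution on $\mathbb Z^m$.*

*Proof.* Enlarge the square to a unit $m$-cube, one direction at a time. Then add layers to exhaust $\mathbb Z^m$. At each step we must extend a solution from a box $B$ to $B\cup(A+e)$, where $A$ is $B$ or a facet of $B$. Write $a'=a+e$.

For $a\in A$, the part of $K_a$ lying in $B$ is simply connected. So $J_a(b,c)=j_a(b)-j_a(c)$ there. The new corner equations at $a$ say that
$$p_a=J_a(b,a')-j_a(b)\tag{10}$$
does not depend on the neighbour $b\in A$.

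By nondegeneracy, $J_a(b,a')$ contains $x_{b'}$ with nonzero coefficient. So (10), taken at both ends of an edge $ab$ of $A$, defines an affine bijection
$$(x_{a'},p_a)\mapsto(x_{b'},p_b).$$

Consider the cube over a square $(a,b,d,c)$ of $A$. A solution on this cube is determined by its four bottom values together with $x_{a'}$ and $J_a(b,a')$. Indeed, these give $x_{b'}$, and the corner equations at $a$ and $b$ then give $x_{c'}$ and $x_{d'}$. The solution space has dimension six, so these six data can be prescribed freely.

Hence the transport around each square of $A$ is trivial. Parallel sections over $A$ therefore exist, and each of them solves all corner equations of the cubes over squares of $A$.

The only other new cubes are $C+e$, for cubes $C\subset A$. At a vertex $a'$ of such a cube, the 4-cube over $C$ gives a tetrahedron in $K_{a'}$. The cochain $J_{a'}$ is closed on three of its faces, hence also on the fourth. ∎

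Assume now that $\mathcal L$ is nondegenerate and consistent.

**Step 1: removing the masses.** The solutions form a closed subspace of $\mathbb C^{\mathbb Z^m}$. By Lemma 4, each condition $x_v=0$ defines a proper closed subspace of it. By Baire's theorem there is a nowhere vanishing solution $\rho$. Rescale so that this solution is the constant $1$.

Evaluate $J_a$ on this solution. Since $K_a$ is simply connected, $J_a(b,c)=j_a(b)-j_a(c)$. Subtract $d\eta$ from $\mathcal L$, where
$$\eta(ab)=\tfrac12\big(j_a(b)x_a^2-j_b(a)x_b^2\big).$$
Now the gradient of each $\mathcal L(\sigma)$ vanishes on constants. So
$$\mathcal L(\sigma)=\sum_{\{u,v\}\subset\sigma}k_{uv}(x_u-x_v)^2,$$
with coefficients depending on $\sigma$ and nonzero on both diagonals.

**Step 2: turning squares into stars.** Fix a layer between a coordinate hyperplane $A$ and $A+e$. Apply the transport of Lemma 4 with $x=0$ on $A$ and $j=0$. Its parallel sections form a two-dimensional vector space. For each $a\in A$, the pair $(x_{a'},p_a)$ is a system of linear coordinates on this space.

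Choose a section $(\psi_{a'},p_a)$ with all $\psi_{a'}\ne0$, and put $t_a=-p_a/(2\psi_{a'})$. Each $t_a$ is a nonconstant Möbius function of the class $\lambda\in\mathbb P^1$ of the section. Add to $\mathcal L$ the differential of the 1-form equal to $t_a(x_a-x_{a'})^2$ on the edges $aa'$.

After this, $J_a(b,a')$ vanishes on $\psi$. On each square $(a,b,b',a')$ we therefore have
$$k_{aa'}\psi_{a'}+k_{ab'}\psi_{b'}=0,\qquad k_{ba'}\psi_{a'}+k_{bb'}\psi_{b'}=0.$$
So $k_{aa'}k_{bb'}=k_{ab'}k_{ba'}$.

This operation changes only the coefficients of edges crossing the chosen layer. We can therefore perform it independently in all layers, with one parameter $\lambda$ for each. Every square, with consecutive vertices $1,2,3,4$, then satisfies
$$k_{12}k_{34}=k_{14}k_{23}=k_{13}k_{24}\neq0 .$$
Hence $k_{uv}=g_ug_v$ for some nonzero numbers $g_1,\dots,g_4$. Put $w_v=g_v\sum_ug_u$. Explicitly,
$$w_1=\frac{k_{12}k_{14}}{k_{24}}+k_{12}+k_{13}+k_{14},$$
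which changes sign with the orientation of the square.

As a polynomial in the parameters $t$ of the two edges at vertex $1$, this has a nonzero bilinear term. Each $N_v$ is a sum of three such polynomials with distinct bilinear monomials. So all $w_{v\sigma}$ and all $N_v$ are nonzero rational functions of the layer parameters.

There are countably many nonvanishing conditions, including $\psi_{a'}\neq0$. They all hold if we choose the layer parameters algebraically independent over the countable field generated by their coefficients. Then $\sum_v w_v=(\sum_v g_v)^2\ne0$, and $w_uw_v/(w_1+\dots+w_4)=k_{uv}$. Thus $\mathcal L=\mathcal L_w$.

**Step 3: consistency of $\mathcal L_w$.** Let $w$ be any system of weights as in §1 with all $N_v\ne0$. On a cube, consider the quadratic form in $8+6$ variables
$$T(x,y)=\sum_\sigma\sum_{v\in\sigma}w_{v\sigma}(x_v-y_\sigma)^2 .$$
Completing squares in the six $y_\sigma$ gives $\operatorname{rank}T=6+\operatorname{rank}d\mathcal L_w$. Completing squares in the eight $x_v$ gives $\operatorname{rank}T=8+\operatorname{rank}U$, where
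$$U(y)=\sum_v\ \sum_{\{\sigma,\sigma'\}:\ v\in\sigma\cap\sigma'}\frac{w_{v\sigma}w_{v\sigma'}}{N_v}\,(y_\sigma-y_{\sigma'})^2 .$$
So $d\mathcal L_w$ has rank two exactly when $U=0$, which is (ST). Equivalence preserves the rank of $d\mathcal L$, so both directions of Theorem D follow. ∎

**Corollary 5.** *Let $\mathcal L(\sigma)=\frac12(b_\sigma x_u^2+c_\sigma x_v^2)-a_\sigma x_ux_v$, where $uv$ is the black diagonal of $\sigma$ and $a_\sigma\ne0$. Then $d\mathcal L$ has rank one on every cube if and only if $\mathcal L$ is equivalent to $\frac12A_\sigma(x_u-x_v)^2$, where $A$ solves the classical star–triangle equation. One can take $A_\sigma=a_\sigma\rho_u\rho_v$ for a nowhere vanishing solution $\rho$.*

*Proof.* Suppose that the rank is one. The sum of $\mathcal L$ and its translate by one lattice step is nondegenerate and consistent. Step 1 treats its black and white variables separately, and brings $\mathcal L$ to the stated form.

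For a form of this kind, $d\mathcal L$ on a cube is the energy of a star minus the energy of a triangle. It has rank one exactly when eliminating the centre of the star gives the triangle. This is the classical star–triangle equation. ∎

The case $bc=a^2$ was obtained by such a rescaling in the appendix of [8]. The case $b=c$ is the two-field star–triangle map of [8].
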